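\documentclass[american]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Do Ridges of Lyapunov Exponent Fields\\ Converge to Stable Manifolds?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ridges of the Finite-Size and Finite-Time Lyapunov Exponent (FSLE and FTLE) fields are routinely read as stable manifolds. We justify this reading for two-dimensional incompressible flows with stationary statistics and otherwise arbitrary time dependence. Let $\lambda>0$ be the maximal asymptotic stretching rate, and fix a threshold above $7\lambda/8$. For large separation factors $r$ and initial separations up to $r^{-9/7}$, every ridge point above the threshold lies within $r^{-1+\eta}$ of an infinite-time stable manifold, for any $\eta>0$. The length and hyperbolicity constants of this manifold are independent of $r$. The height of the ridge predicts the Lyapunov exponent of the manifold, and only finitely many heights survive as $r\to\infty$. Conversely, ridges appear arbitrarily close to every initial condition whose exponent exceeds the threshold. In homogeneous renewing flows, such as the random sine flow, no threshold is needed.
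\end{abstract}

\noindent\textbf{Lyapunov exponent fields of geophysical and model flows display thin ridges that look like stable manifolds and are used as such. Over any single time window, this interpretation can be wrong. Here we prove that in two-dimensional incompressible flows with stationary statistics, the high ridges do converge to true stable manifolds, however aperiodic the flow may be.}

\section{Introduction}

The FSLE assigns to a point $x$ the rate $\sigma=\log r/\tau$, where $\tau$ is the time a circle of radius $\delta$ around $x$ needs to reach distance $r\delta$ from the trajectory of $x$ \cite{Aurell}. Its ridges, like those of the FTLE, are widely used to locate stable manifolds and repelling Lagrangian Coherent Structures (LCSs) \cite{Joseph,dOvidio,Haller2015}.

The mathematical support for this practice is limited. Branicki and Wiggins \cite{BW} compared FTLE ridges with invariant manifolds in examples, and pointed out that no theorem links FSLE computations to transport barriers. Shadden, Lekien and Marsden \cite{SLM} estimated the flux across an FTLE ridge. Haller \cite{Haller2011} exhibited false positives and gave further conditions under which an FTLE ridge marks a repelling LCS. Karrasch and Haller \cite{KH} proved that an FSLE ridge continues into an FTLE ridge if the separation time is nearly constant in the $C^{2}$ norm, and found spurious FSLE ridges when it is not. All these criteria concern one time window and must be checked ridge by ridge. They do not say whether ridges approach anything as the window grows.

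Infinite-time theory does not settle this question either. The alignment of finite-time stretching with stable manifolds has long been studied \cite{Doerner,TB}, and Pesin theory provides stable manifolds for almost every point of a hyperbolic invariant measure \cite{Pesin,LiuQian}. Ridge points, however, are selected by maximization and sample no prescribed measure. Moreover, a large exponent is only an average. A trajectory may idle or fold for a long time and stretch later, in which case there is no reason for a stable manifold of definite length to pass nearby.

Here we show that the ridge property rules out such behavior. The flow is assumed to be two-dimensional, incompressible, bounded in $C^{2}$, and statistically stationary. We assume no mixing, no slow time dependence, and no hyperbolicity beyond the positivity of the maximal stretching rate $\lambda$. Theorem \ref{thm:main} places every ridge point above a threshold $\chi>7\lambda/8$ within $r^{-1+\eta}$ of a stable manifold of uniform size. Theorem \ref{thm:limit} shows that the limiting heights are exact Lyapunov exponents and are finite in number. Theorem \ref{thm:converse} is a converse, and Theorem \ref{thm:renew} removes the threshold for a standard class of random flows. To our knowledge, these are the first convergence theorems for FSLE or FTLE ridges in general flows, even among time-periodic ones.

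The main tool is a \emph{stretching skeleton}: finitely many trajectories that every long, strongly stretching trajectory must approach. If a ridge trajectory idled, a neighbor could travel along the skeleton, rejoin it later, and stretch more.

Several ideas in the proof are borrowed. Improving an optimizer by cutting and pasting is standard in Aubry--Mather theory and in ergodic optimization \cite{Bochi}, and the hyperbolicity of random minimizers in \cite{EKMS} is an analogous result for the Burgers equation. Our switching lemma is a version of Katok's shadowing \cite{Katok} at Pliss times \cite{Pliss}. Finiteness of homoclinic classes, and the separation of a limit measure into hyperbolic and neutral parts, appear for surface diffeomorphisms in \cite{BCS1,BCS2}. The closest result we know in the stationary setting is the subadditive theorem of Gou\"ezel and Karlsson \cite{GK}. It implies that the \emph{global} maximizer of the FTLE does not idle, but only along a subsequence of integration times. It gives no information on local maxima.

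\section{Notation and definitions}

Consider the dynamical system
\[
\dot{x}=v(x,t),\qquad x\in\T,\qquad\nabla\cdot v=0,
\]
on a flat two-torus, with flow map $F_{s}^{t}$. Separations are measured in the covering plane, and $B(x,\rho)$ is the closed disk of radius $\rho$ around $x$. We also fix a \emph{material region}, i.e., nonempty compact sets $D_{t}\subset\T$ with $F_{s}^{t}(D_{s})=D_{t}$. This may be the whole torus, a domain with impermeable walls, or a single cell of the flow.

\begin{defn}[Stationary flow]
The pair $(v,D)$ is \emph{stationary} if it depends measurably on a point $\omega$ of a standard probability space $(\Omega,\Prob)$ carrying a measurable ergodic flow $\theta^{t}$, such that
\[
v(x,t;\omega)=v(x,0;\theta^{t}\omega),\qquad D_{t}(\omega)=D_{0}(\theta^{t}\omega),\qquad\|v(\cdot,t;\omega)\|_{C^{2}}\le M
\]
for some constant $M$.
\end{defn}

Steady and quasiperiodic flows are of this type. So is every ergodic statistical steady state of the two-dimensional Navier--Stokes equations with smooth steady forcing, because the attractor is bounded in $C^{2}$. Time-periodic and renewing flows become stationary after a random shift of the time origin. Our results also hold at their original time origin (Appendix \ref{app:origin}).

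We write $\ell_{t}(x)=\log\|DF_{0}^{t}(x)\|$, so that the FTLE is $\Lambda_{0}^{t}(x)=\ell_{t}(x)/t$. For $\delta>0$ and $r>1$, the relative separation, the separation time and the FSLE are
\begin{gather*}
R_{t}(x)=\frac{1}{\delta}\max_{|y-x|=\delta}|F_{0}^{t}(y)-F_{0}^{t}(x)|,\\
\tau(x;\delta,r)=\min\{t>0:R_{t}(x)=r\},\qquad\sigma(x;\delta,r)=\frac{\log r}{\tau(x;\delta,r)},
\end{gather*}
with $\tau=\infty$ if the value $r$ is never reached. For $\delta=0$ we set $R_{t}(x)=\|DF_{0}^{t}(x)\|$, which gives the infinitesimal-size exponent of \cite{KH}.

The quantity $a(s,t)=\max_{x\in D_{s}}\log\|DF_{s}^{t}(x)\|$ is nonnegative and subadditive. By Kingman's theorem \cite{Kingman}, the \emph{maximal stretching rate}
\[
\lambda=\lim_{t\to\infty}\frac{a(0,t)}{t}=\inf_{t>0}\frac{\E\,a(0,t)}{t}
\]
exists almost surely and is not random. Throughout, we assume that the flow is stationary, and that
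\begin{equation}\label{eq:standing}
\lambda>0,\qquad\tfrac{7}{8}\lambda<\chi<\lambda,\qquad p>\frac{2\lambda}{\chi}-1,
\end{equation}
where $\chi$ and $p$ are fixed. We call $(\delta,r)$ \emph{admissible} if $0\le\delta\le r^{-p}$. The choice $p=9/7$ is always allowed, and $p$ can be taken close to $1$ when $\chi$ is close to $\lambda$.

\section{Ridge points and stable arcs}

The FSLE field has jump-discontinuities \cite{KH}, so we use a notion of ridge that involves no derivatives. It has a spatial resolution $\rho>0$ and a tolerance $H\ge0$.

\begin{defn}[Ridge point]\label{def:ridge}
Let $B(x,\rho)\subset D_{0}$. We call $x$ a \emph{$(\rho,H)$-ridge point} of $\sigma(\cdot\,;\delta,r)$ if $\tau(x;\delta,r)<\infty$ and
\[
\tau(y;\delta,e^{H}r)\ge\tau(x;\delta,r)\qquad\text{for all }y\in B(x,\rho).
\]
We call $x$ a $(\rho,H)$-ridge point of $\Lambda_{0}^{T}$ if $\ell_{T}(y)\le\ell_{T}(x)+H$ for all $y\in B(x,\rho)$. The \emph{height} of the ridge point is $\sigma(x;\delta,r)$ or $\Lambda_{0}^{T}(x)$, respectively.
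\end{defn}

For $H=0$, these are the points at which the field attains its maximum over the surrounding disk. A positive $H$ lets the height vary along the ridge. For instance, if no point of the disk separates more than $T_{1}$ time units earlier than $x$, then $x$ qualifies with $H=MT_{1}$.

\begin{defn}[Stable arc]\label{def:arc}
Let $W$ be a $C^{1}$ arc that extends at least a length $1/K$ on both sides of a point $y$. We call $W$ an \emph{$(h,\eta,K)$-stable arc through $y$ on $[0,T]$}, with $T\le\infty$, if
\[
|\ell_{t}(z)-ht|\le\eta t+K,\qquad|\ell_{t}(z)-\ell_{t}(y)|\le K,\qquad|DF_{0}^{t}(z)u|\le Ke^{-(h-\eta)t}
\]
for all finite $t\in[0,T]$, all $z\in W$, and all unit vectors $u$ tangent to $W$ at $z$.
\end{defn}

If $T=\infty$ and $\eta<h$, then $W$ is a piece of the stable manifold of the trajectory of $y$. By incompressibility, the normal repulsion rate \cite{Haller2011} of the material line $F_{0}^{t}(W)$ equals $1/|DF_{0}^{t}(z)u|$. A stable arc is therefore exponentially repelling over every long enough window $[0,t]$.

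\section{The stretching skeleton}\label{sec:skeleton}

Fix numbers $7\lambda/8<\kappa_{0}<\chi_{1}<\chi$. The time-$t$ map of an ergodic flow is ergodic for all but countably many $t$ \cite{PughShub}. Our assumptions and conclusions do not depend on the unit of time. We may therefore choose this unit so long that $\theta^{1}$ is ergodic and $\bar{a}=\E\,a(0,1)$ satisfies
\begin{equation}\label{eq:unit}
\lambda\le\bar{a}<\min\left\{ \tfrac{8}{7}\kappa_{0},\ \tfrac{1+p}{2}\chi\right\} .
\end{equation}
Put $f_{n}=F_{n}^{n+1}$ and $a_{n}=a(n,n+1)$. Then $\|Df_{n}^{\pm1}\|\le e^{M}$, and the $Df_{n}$ are uniformly Lipschitz.

A \emph{path} $\gamma$ on an interval of integers is a sequence of \emph{states} $(x_{n},e_{n})\in\T\times S^{1}$ with
\[
x_{n+1}=f_{n}(x_{n}),\qquad Df_{n}(x_{n})e_{n}=e^{\varphi_{n}}e_{n+1}.
\]
Its \emph{weight} on $J=[s,t]$ is $S_{\gamma}(J)=S_{\gamma}(s,t)=\sum_{s\le n<t}\varphi_{n}$, and we write $|J|=t-s$. The path is \emph{$(\alpha,\zeta,K)$-pinched at $t$} if
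\[
\alpha|J|-K\le S_{\gamma}(J)\le(\alpha+\zeta)|J|+K
\]
for every finite subinterval $J$ that has $t$ as an endpoint.

\begin{prop}[Switching]\label{prop:switch}
Given $0<3\zeta<\alpha$ and $K$, there are $\varepsilon_{*},c,C>0$ with the following property. Let $\gamma^{-}$ and $\gamma^{+}$ be paths on $[0,t]$ and $[t,T]$, where $1\le t\le T\le\infty$. Assume that both are $(\alpha,\zeta,K)$-pinched at $t$, and that their states at time $t$ are at distance $\varepsilon\le\varepsilon_{*}$. Then there is a path $\gamma$ on $[0,T]$ such that:
\begin{enumerate}
\item For every $n$, $S_{\gamma}(0,n)$ differs by at most $1$ from the weight on $[0,n]$ of the concatenation of $\gamma^{-}$ and $\gamma^{+}$.
\item The initial points of $\gamma$ and $\gamma^{-}$ are at distance at most $\exp(-S_{\gamma^{-}}(0,t))$.
\item For $n\ge t$, the states of $\gamma$ and $\gamma^{+}$ are at distance at most $C\varepsilon e^{-c(n-t)}$.
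\end{enumerate}
\end{prop}

\begin{prop}[Existence of stable arcs]\label{prop:arc}
Let $0<10\eta\le h\le M$. If a path on $[0,T]$, with $T\le\infty$, satisfies $|S(0,n)-hn|\le\eta n+K$ for all $n$, then there is an $(h,4\eta,K')$-stable arc through $x_{0}$ on $[0,T]$. The constant $K'$ depends only on $\eta$, $K$ and $M$.
\end{prop}

\begin{proof}[Proof of Propositions \ref{prop:switch} and \ref{prop:arc}]
See Appendix \ref{app:A}.
\end{proof}

We next single out the times at which switching is possible. By \eqref{eq:unit}, there are $\beta,\eta_{0},q>0$ with
\begin{equation}\label{eq:beta}
2(\bar{a}-\kappa_{0})<\beta,\qquad4\beta+7\eta_{0}<\bar{a},\qquad2q=1-\frac{2(\bar{a}-\kappa_{0})}{\beta}.
\end{equation}
This is where the constant $7/8$ comes from.

An integer time $t$ is \emph{regular} if $|\sum_{s\le n<s'}a_{n}-\bar{a}|J||\le\eta_{0}|J|+K_{0}$ for every interval $J=[s,s']$ with endpoint $t$. By Birkhoff's theorem, we can fix $K_{0}$ so large that a given time is regular with probability at least $1-q$.

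A path is \emph{in $D$} if $x_{n}\in D_{n}$ for all $n$. Its \emph{deficits} $d_{n}=a_{n}-\varphi_{n}$ are then nonnegative, and we sum them over intervals in the same way as the $\varphi_{n}$. A time $t$ is a \emph{cut} of the path if $d(J)\le\beta|J|$ for every finite subinterval $J$ with endpoint $t$. The cuts, together with the endpoints of the interval of definition, are the \emph{stops} of the path. At a regular cut, the path is $(\alpha,\zeta,K_{0})$-pinched with
\begin{equation}\label{eq:alpha}
\alpha=\bar{a}-\beta-\eta_{0},\qquad\zeta=\beta+2\eta_{0},
\end{equation}
and $3\zeta<\alpha$ by \eqref{eq:beta}.

Let $K_{1}=2K_{0}+2$, and let $\varepsilon_{*}$ be given by Proposition \ref{prop:switch} for $(\alpha,\zeta,K_{1})$. Partition $\T\times S^{1}$ into $N$ boxes of diameter at most $\varepsilon_{*}/2$. A \emph{marking} of a path in $D$ flags some of its cuts, and labels each time with a box whose closure contains the current state. On finite intervals we always flag all cuts and use the box that contains the state. Two marked paths \emph{meet} at time $t$ if $t$ is regular, is flagged for both, and carries the same label for both. Proposition \ref{prop:switch} applies at any meeting.

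\begin{prop}[Finite skeleton]\label{prop:skeleton}
Fix a level $\kappa\ge\kappa_{0}$. Almost surely, there are marked paths $\Gamma_{1},\dots,\Gamma_{m}$ in $D$, defined on all of $\mathbb{Z}$, with $0\le m\le N/q$ and the following properties.
\begin{enumerate}
\item The limits $\lambda_{i}=\lim_{n\to\infty}S_{\Gamma_{i}}(0,n)/n$ exist and satisfy $\lambda_{i}>\kappa$.
\item For every $\varepsilon>0$ there is a constant $C$ such that the following holds for all paths $\gamma$ in $D$ on finite intervals $[0,T]$. If $s<t$ are stops of $\gamma$, and $\gamma$ meets no $\Gamma_{i}$ strictly between them, then
\begin{equation}\label{eq:skeleton}
S_{\gamma}(s,t)\le\kappa(t-s)+\varepsilon t+C.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\begin{rem}
The estimate \eqref{eq:skeleton} holds for every path, not just for almost every one. This is why it applies to ridge trajectories.
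\end{rem}

\section{When does an FSLE ridge signal a stable manifold?}

\begin{thm}[Ridges lie along stable manifolds]\label{thm:main}
Assume \eqref{eq:standing}. For almost every realization of the flow, and for all $\rho>0$, $H\ge0$ and $\eta>0$, there are constants $K$ and $r_{0}$ with the following property. Let $(\delta,r)$ be admissible with $r\ge r_{0}$, and let $x$ be a $(\rho,H)$-ridge point of $\sigma(\cdot\,;\delta,r)$ of height $h\ge\chi$. Then:
\begin{enumerate}
\item There is an $(h,\eta,K)$-stable arc on $[0,\infty)$ through a point $y$ with
\[
|x-y|\le r^{-1+\eta}.
\]
\item There is an $(h,\eta,K)$-stable arc on $[0,\tau(x;\delta,r)]$ through $x$ itself.
\end{enumerate}
The same holds for ridge points of $\Lambda_{0}^{T}$, with $r$ replaced by $e^{hT}$ and $\tau$ by $T$.
\end{thm}

\begin{thm}[Limits of ridges]\label{thm:limit}
Assume \eqref{eq:standing}. The following holds almost surely. Let $x_{k}\to y$ be $(\rho,H)$-ridge points of heights $h_{k}\ge\chi$, either for the FSLE with admissible $(\delta_{k},r_{k})$ and $r_{k}\to\infty$, or for the FTLE with $T_{k}\to\infty$. Then:
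\begin{enumerate}
\item The heights converge to the Lyapunov exponent of $y$:
\[
h:=\lim_{k\to\infty}h_{k}=\lim_{t\to\infty}\Lambda_{0}^{t}(y).
\]
For every $\eta>0$ and some $K$, there is an $(h,\eta,K)$-stable arc through $y$ on $[0,\infty)$.
\item As $\rho$, $H$ and the sequence vary, $h$ takes at most $N/q$ different values. This bound is not random.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:limit}]
See Appendix \ref{app:C}.
\end{proof}

\begin{rem}
The essential point in Theorem \ref{thm:main} is that $K$ does not depend on $r$ or $\delta$. In a chaotic flow, stable manifolds may be dense, so proximity to some stable manifold says little. Here the points $y$ lie in the fixed compact set
\[
\{y\in\T:\ \ell_{t}(y)\ge(\chi-\eta)t-K\ \text{ for all }t\ge0\}.
\]
This set has zero area and is nowhere dense whenever area-typical trajectories have exponents below $\chi-\eta$.
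\end{rem}

\begin{rem}
Statement (i) of Theorem \ref{thm:main} concerns all future times, although the ridge is computed from velocity data on a time interval of length $O(\log r)$. Statement (ii) shows that a ridge point is not an isolated peak: the stretching stays within a bounded factor along an arc of fixed length. Reversing time gives the corresponding results for backward ridges and unstable manifolds.
\end{rem}

\begin{example}
For the parallel shear flow $v=(\sin x_{2},0)$, the FTLE is maximal along the lines $x_{2}=0$ and $x_{2}=\pi$ for every $T$, but no trajectory is hyperbolic. Here $\lambda=0$. The assumption $\lambda>0$ thus excludes the known shear-type false positives \cite{Haller2011}, and cannot be dropped.
\end{example}

\section{Inferring ridges from hyperbolic trajectories}

A given stable manifold need not be a ridge, because more repelling ones may accumulate on it. At any fixed resolution, however, it does not go unnoticed.

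\begin{thm}[Existence of ridges]\label{thm:converse}
Assume \eqref{eq:standing}. The following holds almost surely. Let $y$ be an interior point of $D_{0}$ with $\liminf_{t\to\infty}\Lambda_{0}^{t}(y)>\chi$, and let $U$ be a neighborhood of $y$. Then there are $\rho$ and $H$ such that $U$ contains a $(\rho,H)$-ridge point of $\sigma(\cdot\,;\delta,r)$ of height at least $\chi$, for all admissible $(\delta,r)$ with $r$ large enough. The same holds for $\Lambda_{0}^{T}$ with $T$ large enough.
\end{thm}

In well-stirred flows, the threshold is met automatically. We call a flow \emph{homogeneous and renewing} if $D_{t}=\T$, the field $v$ is uniformly bounded in $C^{2}$, and its restrictions to the time intervals $[n,n+1)$ are independent and identically distributed, with a law invariant under translations of $\T$.

\begin{thm}[Ridges without a threshold]\label{thm:renew}
Consider a homogeneous renewing flow with $\lambda>0$. Almost surely, for all $p>1$, $\rho>0$ and $H\ge0$, the heights of all $(\rho,H)$-ridge points of $\sigma(\cdot\,;\delta,r)$ with $\delta\le r^{-p}$ converge uniformly to $\lambda$ as $r\to\infty$. The same holds for $\Lambda_{0}^{T}$ as $T\to\infty$. Hence Theorems \ref{thm:main} and \ref{thm:limit} apply to every ridge point. Moreover, the conclusion of Theorem \ref{thm:converse} holds for every nonempty open set $U$.
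\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:converse} and \ref{thm:renew}]
See Appendix \ref{app:C}.
\end{proof}

\begin{example}
Pierrehumbert's random sine flow \cite{Pierrehumbert} alternates horizontal and vertical sinusoidal shears with independent, uniformly distributed phases. It is homogeneous and renewing. Its almost sure Lyapunov exponent is positive \cite{BCG}, so $\lambda>0$. In this flow, therefore, all ridge points at any fixed resolution and tolerance converge to stable manifolds of trajectories with exponent exactly $\lambda$.
\end{example}

\section{Conclusions}

In statistically stationary two-dimensional incompressible flows, the high ridges of the FSLE and the FTLE are asymptotically free of false positives. They approach stable manifolds of uniform size, and their heights give the Lyapunov exponents of these manifolds. This is consistent with the counterexamples in \cite{KH}, which concern fixed separation factors and transient stretching.

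Our results have three limitations. First, we do not know whether $7/8$ is the best constant, and outside the setting of Theorem \ref{thm:renew} we say nothing about lower ridges. The threshold can, however, be adapted to each material region separately. Second, admissibility makes the final separation $r\delta$ tend to zero, albeit possibly only as a small power of $\delta$. A fixed final separation is not covered. Third, the constants $K$ and $r_{0}$ come from compactness and ergodic theorems, and are not computable from our proof. For a single short data set, finite-time criteria such as those of \cite{Haller2011,KH} remain necessary.

\appendix

\section{Proof of Propositions \ref{prop:switch} and \ref{prop:arc}}\label{app:A}

\subsection{Two linear estimates}

Consider an interval of integers containing $0$, with finite left endpoint $n_{-}$. On it, let $A_{n}\in SL(2,\mathbb{R})$ and unit vectors $e_{n}$ satisfy $\|A_{n}\|\le e^{M}$ and $A_{n}e_{n}=e^{\varphi_{n}}e_{n+1}$. Assume that the sums $S$ of the $\varphi_{n}$ are $(\alpha,\zeta,K)$-pinched at $0$. Fix $\mu$ with
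\[
2\zeta<\mu<\alpha-\zeta,
\]
and write $\|z\|_{\nu}=\sup_{n}e^{\nu|n|}|z_{n}|$. In this appendix, constants depend only on $\alpha,\zeta,\mu,K,M$, and do so locally uniformly.

In the frames $(e_{n},e_{n}^{\perp})$ we have
\[
A_{n}=\begin{pmatrix}e^{\varphi_{n}} & b_{n}\\ 0 & e^{-\varphi_{n}}\end{pmatrix},\qquad|b_{n}|\le e^{M}.
\]
For $j\le n$, the weight $S(j,n)$ is a sum or a difference of two weights on intervals with endpoint $0$. Hence
\begin{equation}\label{eq:kernel}
S(j,n)\ge\alpha(n-j)-\zeta\min\{|j|,|n|\}-2K.
\end{equation}
We also use the elementary bound
\begin{equation}\label{eq:conv}
\sum_{j}e^{-\alpha'|n-j|-\nu|j|}\le Ce^{-\nu|n|}\qquad(0\le\nu<\alpha').
\end{equation}

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item Let $\|g\|_{\mu+2\zeta}<\infty$ and $\xi\in\mathbb{R}$, with $\xi=0$ unless $n_{-}=0$. The equation $z_{n+1}=A_{n}z_{n}+g_{n}$ has a solution $z=G(g,\xi)$, linear in $(g,\xi)$, such that $\langle z_{n_{-}},e_{n_{-}}^{\perp}\rangle=\xi$ and
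\[
\|z\|_{\mu}\le C(\|g\|_{\mu+2\zeta}+|\xi|).
\]
\item If $\|\hat{A}_{n}-A_{n}\|\le\varepsilon e^{-\mu|n|}$ with $\varepsilon$ small enough, then $u_{n}=\hat{A}_{n-1}\cdots\hat{A}_{n_{-}}e_{n_{-}}$ satisfies
\[
\left|\frac{u_{n}}{|u_{n}|}-e_{n}\right|\le C\varepsilon e^{-(\mu-2\zeta)|n|},\qquad\bigl|\log|u_{n}|-S(n_{-},n)\bigr|\le1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Express $z_{n}$ in the frame at time $n$ and $g_{n}$ in the frame at time $n+1$. Set
\[
z_{n}^{2}=\xi e^{-S(n_{-},n)}+\sum_{j<n}e^{-S(j+1,n)}g_{j}^{2},\qquad z_{n}^{1}=-\sum_{j\ge n}e^{-S(n,j+1)}(b_{j}z_{j}^{2}+g_{j}^{1}).
\]
By \eqref{eq:kernel}, both kernels are at most $Ce^{-\alpha|n-j|+\zeta|j|}$. Since $\mu+\zeta<\alpha$, the bound \eqref{eq:conv} gives $\|z^{2}\|_{\mu+\zeta}\le C(\|g\|_{\mu+2\zeta}+|\xi|)$. Applying it again gives the same bound for $\|z^{1}\|_{\mu}$.

(ii) Let $\varepsilon_{n}=\varepsilon e^{-\mu|n|}$, and let $w_{n}=u_{n}^{2}/u_{n}^{1}$ be the slope of $u_{n}$, so that $w_{n_{-}}=0$. While $|w_{n}|+\varepsilon_{n}$ is small,
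\[
\frac{u_{n+1}^{1}}{u_{n}^{1}}=e^{\varphi_{n}+O(|w_{n}|+\varepsilon_{n})},\qquad|w_{n+1}|\le\left(e^{-2\varphi_{n}}|w_{n}|+C\varepsilon_{n}\right)e^{C(|w_{n}|+\varepsilon_{n})}.
\]
As long as $\sum_{j<n}(|w_{j}|+\varepsilon_{j})$ stays below a small constant, iteration and \eqref{eq:kernel}--\eqref{eq:conv} yield
\[
|w_{n}|\le C\sum_{j<n}e^{-2S(j+1,n)}\varepsilon_{j}\le C\varepsilon e^{-(\mu-2\zeta)|n|}.
\]
The right side has sum $O(\varepsilon)$ over all $n$. For small $\varepsilon$, the bound therefore holds for every $n$ by induction. The formula for $u_{n+1}^{1}/u_{n}^{1}$ then gives $\log|u_{n}|=S(n_{-},n)+O(\varepsilon)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:switch}}

Shift time so that the switch occurs at time $0$. Let $(x_{n},e_{n})$ be the states of $\gamma^{-}$ for $n<0$ and of $\gamma^{+}$ for $n\ge0$, lifted to the plane so that the two paths are $\varepsilon$-close at time $0$. Put $A_{n}=Df_{n}(x_{n})$ for $n\ne-1$. Let $A_{-1}$ be $Df_{-1}(x_{-1})$ followed by the rotation that takes the final direction of $\gamma^{-}$ to $e_{0}$. These matrices are of the type considered above, and their weights are those of the concatenation.

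The sequence $y_{n}=x_{n}+z_{n}$ is an orbit if and only if $z_{n+1}=A_{n}z_{n}+g_{n}(z)$, where
\[
g_{n}(z)=f_{n}(x_{n}+z_{n})-x_{n+1}-A_{n}z_{n}.
\]
We have $\|g(0)\|_{2\mu}\le C\varepsilon$. On the ball $\|z\|_{\mu}\le\varrho$, we also have
\[
\|g(z)-g(z')\|_{2\mu}\le C(\varrho+\varepsilon)\|z-z'\|_{\mu}.
\]
Since $2\mu>\mu+2\zeta$, Lemma \ref{lem:linear}(i) shows that $z\mapsto G(g(z),0)$ contracts a ball of radius $C\varepsilon$ when $\varepsilon$ is small. Its fixed point gives an orbit $y_{n}$ with $|y_{n}-x_{n}|\le C\varepsilon e^{-\mu|n|}$.

Let $\gamma$ be the path over this orbit with initial direction $e_{n_{-}}$. Lemma \ref{lem:linear}(ii), with $\hat{A}_{n}=Df_{n}(y_{n})$, gives statements (i) and (iii).

For $n\le0$, the difference between $y_{n}$ and the orbit of $\gamma^{-}$ starts parallel to $e_{n_{-}}$. It is propagated by the matrices $\int_{0}^{1}Df_{n}(x_{n}+sz_{n})\,ds$, and has size $O(\varepsilon)$ at time $0$. Lemma \ref{lem:linear}(ii), applied along $\gamma^{-}$, gives $|z_{n_{-}}|e^{S(n_{-},0)-1}\le C\varepsilon$. This proves (ii) for small $\varepsilon$.\qed

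\subsection{Proof of Proposition \ref{prop:arc}}

Take $n_{-}=0$, $A_{n}=Df_{n}(x_{n})$, $\alpha=h-\eta$, $\zeta=2\eta$ and $\mu=h-4\eta$. Define $g$ as above. Now $g(0)=0$ and $Dg(0)=0$. Since the $Df_{n}$ are uniformly Lipschitz, $g$ has a Lipschitz derivative as a map from the norm $\|\cdot\|_{\mu}$ to the norm $\|\cdot\|_{2\mu}$.

By the contraction principle, $z=G(g(z),\xi)$ has a $C^{1}$ family of solutions $z(\xi)$ for $|\xi|\le\xi_{0}$, with $z(0)=0$ and $\|z'(\xi)\|_{\mu}\le C$. Here $\xi_{0}>0$ is uniform. The $e_{0}^{\perp}$-component of $z_{0}(\xi)$ equals $\xi$. Thus $W=\{x_{0}+z_{0}(\xi)\}$ is a $C^{1}$ arc of length at least $\xi_{0}$ on each side of $x_{0}$, and its unit tangent vectors have images of length at most $Ce^{-\mu n}$ at time $n$.

For small $\xi_{0}$, Lemma \ref{lem:linear}(ii) shows that any path starting on $W$ in the direction $e_{0}$ has weight within $1$ of $S(0,n)$. Along such a path, with its own weights $S'$ and entries $b_{j}'$, the product of the triangular matrices has diagonal entries $e^{\pm S'(0,n)}$ and off-diagonal entry
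\[
e^{S'(0,n)}\sum_{j<n}b_{j}'e^{-S'(0,j)-S'(0,j+1)}=O\bigl(e^{S'(0,n)}\bigr).
\]
Hence $\ell_{n}=S(0,n)+O(1)$ on $W$. Passing to non-integer times changes only the constants.\qed

\section{Proof of Proposition \ref{prop:skeleton}}\label{app:B}

\subsection{Gaps between stops}

\begin{lem}\label{lem:gap}
If $s<t$ are consecutive stops of a path in $D$ on a finite interval, then
\begin{equation}\label{eq:gap}
d(s,t)\ge\tfrac{\beta}{2}(t-s-1).
\end{equation}
\end{lem}

\begin{proof}
Call a subinterval $J$ bad if $d(J)>\beta|J|$. A bad interval contains no cut, since splitting it at a cut would give $d(J)\le\beta|J|$. Each $n$ with $s<n<t$ is not a cut, so it is an endpoint of a bad interval, and this interval lies in $[s,t]$.

Working from left to right, we cover those $n$ that are left endpoints by disjoint half-open bad intervals $[n,n')$. Since $d\ge0$, their number is at most $d(s,t)/\beta$. The same bound holds for right endpoints.
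\end{proof}

\subsection{A maximal system of paths}

Record the \emph{environment} at time $n$ as the triple consisting of $f_{n}$, $D_{n}$ and the indicator that $n$ is regular. We use the $C^{1}$ topology for the maps and the Hausdorff metric for the sets. By the Arzel\`a--Ascoli theorem, these triples lie in a compact metric space $\mathcal{E}$. The environment has an ergodic shift-invariant law on $\mathcal{E}^{\mathbb{Z}}$, which we again denote by $\Prob$.

Marked states, consisting of a state, a flag and a compatible label, form a compact space $\mathcal{X}$. The quantities $a_{n}$, $\varphi_{n}$ and $d_{n}$ are continuous functions of the environment and the marked states. Being a path in $D$ is a closed condition. Meeting at a given time is both open and closed.

A \emph{system of size $m$} is an ergodic shift-invariant probability measure on $(\mathcal{E}\times\mathcal{X}^{m})^{\mathbb{Z}}$ with marginal $\Prob$ such that:
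\begin{itemize}
\item almost surely, the $m$ sequences are marked paths in $D$, and no two of them ever meet;
\item for each path, $\varphi_{0}$ has mean greater than $\kappa$, and time $0$ is flagged with probability at least $2q$.
\end{itemize}
The measure $\Prob$ is a system of size $0$. In any system, each path is flagged at a regular time with probability at least $q$. At a regular time, the flagged paths have distinct labels. Hence $mq\le N$.

Choose a system $\nu$ of maximal size $m$. Almost every point of $\nu$ is generic, i.e., its forward empirical measures converge to $\nu$. For $\Prob$-almost every environment, we can therefore choose marked paths $\Gamma_{1},\dots,\Gamma_{m}$ that form a generic point together with this environment. This gives statement (i).

\subsection{Proof of the estimate \eqref{eq:skeleton}}

Suppose that (ii) fails for some $\varepsilon>0$. Then there are paths $\gamma_{k}$ on $[0,T_{k}]$ and stops $s_{k}<t_{k}$, with no meeting strictly between them, such that
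\[
S_{\gamma_{k}}(s_{k},t_{k})>\kappa(t_{k}-s_{k})+\varepsilon t_{k}+k.
\]
In particular, $t_{k}-s_{k}\ge(\varepsilon t_{k}+k)/M$.

Extend $\gamma_{k}$ to $\mathbb{Z}$ by the dynamics, with no new flags, and adjoin it to the generic point as an additional coordinate. Let $\hat{\nu}$ be a weak limit of the empirical measures of the shifts by $n\in[s_{k},t_{k})$. It is shift-invariant. Since $t_{k}-s_{k}$ is comparable to $t_{k}$, genericity shows that $\hat{\nu}$ projects to $\nu$.

From now on, $\varphi$, $d$ and flags refer to the new path. We have $\int\varphi_{0}\,d\hat{\nu}\ge\kappa+\varepsilon$. Moreover, $\hat{\nu}$-almost surely:
\begin{itemize}
\item the new path lies in $D$, and its flagged times are cuts;
\item it meets none of the other $m$ paths;
\item \eqref{eq:gap} holds between any two consecutive flagged times.
\end{itemize}
Indeed, these properties are countable intersections of closed conditions on finitely many coordinates. Each such condition holds for all but boundedly many of the shifts $n\in[s_{k},t_{k})$.

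Let $Z$ be the invariant set on which the new path has no flags at all. We claim that
\begin{equation}\label{eq:Z}
\int_{Z}d_{0}\,d\hat{\nu}\ge\tfrac{\beta}{2}\,\hat{\nu}(Z).
\end{equation}
Let $Z_{R}$ be the open and closed set on which $[0,1]$ lies in no interval of length at most $R$ with both endpoints flagged. By Poincar\'e recurrence, $Z_{R}$ decreases to $Z$ up to a null set as $R\to\infty$.

Let $P_{k}$ be the set of $n\in[s_{k},t_{k})$ whose shifts lie in $Z_{R}$. It is a union of intervals $[s,t)$ between consecutive stops of $\gamma_{k}$. All of these are longer than $R$, except possibly the two that touch $0$ and $T_{k}$. Lemma \ref{lem:gap} therefore gives
\[
\sum_{n\in P_{k}}d_{n}\ge\tfrac{\beta}{2}\left(1-\tfrac{1}{R}\right)\#P_{k}-\beta.
\]
Dividing by $t_{k}-s_{k}$, and letting first $k$ and then $R$ tend to infinity, we obtain \eqref{eq:Z}.

Since $Z$ is invariant and $\Prob$ is ergodic, $\int_{Z}a_{0}\,d\hat{\nu}=\bar{a}\,\hat{\nu}(Z)$. By \eqref{eq:Z} and \eqref{eq:beta},
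\[
\int_{Z}\varphi_{0}\,d\hat{\nu}\le\left(\bar{a}-\tfrac{\beta}{2}\right)\hat{\nu}(Z)\le\kappa\,\hat{\nu}(Z).
\]
Thus a positive proportion of the ergodic components $\nu'$ of $\hat{\nu}$ satisfy $\nu'(Z)=0$ and $\int\varphi_{0}\,d\nu'>\kappa$. Almost every component has the three properties listed above, and projects to $\nu$ because $\nu$ is ergodic. Choose $\nu'$ with all these properties.

Summing \eqref{eq:gap} along a $\nu'$-typical sequence, we see that the frequency of unflagged times is at most
\[
\frac{2}{\beta}\int d_{0}\,d\nu'<\frac{2(\bar{a}-\kappa_{0})}{\beta}=1-2q.
\]
Hence $\nu'$ is a system of size $m+1$, which contradicts the choice of $m$.\qed

\section{Proof of Theorems \ref{thm:main}--\ref{thm:renew}}\label{app:C}

We fix a realization for which $\sum_{0\le j<n}a_{j}=\bar{a}n+o(n)$, and for which Proposition \ref{prop:skeleton} holds at all levels $\kappa\ge\kappa_{0}$ with $\kappa-\kappa_{0}$ rational. Constants may now depend on this realization.

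\subsection{Competitors along the skeleton}

Fix a level, its skeleton, and a number $\varrho>0$. Choose $n_{1}\ge1$ with $2e^{K_{1}-\alpha n_{1}}\le\varrho$, where $\alpha$ is as in \eqref{eq:alpha}. For $V\subset D_{0}$, let $\cI(V)$ be the set of indices $i$ such that some path on a finite interval $[0,T]$ starts in $V$ and meets $\Gamma_{i}$ at a time at least $n_{1}$. This set increases with $V$.

\begin{lem}\label{lem:compete}
For each $V$ there are $t_{*}\ge n_{1}$ and $C$ such that the following holds for all $i\in\cI(V)$.
\begin{enumerate}
\item Some point $y$ within $\varrho$ of $V$ satisfies $\ell_{n}(y)\ge S_{\Gamma_{i}}(0,n)-C$ for all $n\ge0$.
\item Let $\gamma$ be any path in $D$ on $[0,T]$ that meets $\Gamma_{i}$ at a time $t\ge t_{*}$. Then some point $y$ within $\varrho$ of $V$ satisfies
\[
\ell_{n}(y)\ge S_{\Gamma_{i}}(0,t)+S_{\gamma}(t,n)-C\qquad(t\le n\le T).
\]
\end{enumerate}
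\end{lem}

\begin{proof}
There are finitely many indices, so we may treat one at a time. Fix a path that starts in $V$ and meets $\Gamma_{i}$ at a time $t_{1}\ge n_{1}$. Switch from it to $\Gamma_{i}$ at $t_{1}$. By Proposition \ref{prop:switch}, the resulting path $\gamma'$ starts within $\varrho/2$ of $V$ and satisfies $S_{\gamma'}(0,n)\ge S_{\Gamma_{i}}(0,n)-2Mt_{1}-1$. This proves (i).

Choose $t_{*}\ge t_{1}$ so that the states of $\gamma'$ and $\Gamma_{i}$ are within $\varepsilon_{*}/2$ at all times from $t_{*}$ on. Let $t$ be as in (ii). Both $t_{1}$ and $t$ are regular cuts of $\Gamma_{i}$, and $t_{1}$ is a regular cut of the first path. The restriction of $\gamma'$ to $[0,t]$ is therefore $(\alpha,\zeta,2K_{0}+2)$-pinched at $t$. Its state at $t$ is within $\varepsilon_{*}$ of that of $\gamma$. A second switch, from $\gamma'$ to $\gamma$ at time $t$, moves the initial point by at most $\varrho/2$ and proves (ii).
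\end{proof}

\subsection{Ridge trajectories stretch at a steady rate}

For fixed $\rho$ and $H$, call $(x,T)$ an \emph{optimal pair} if $T$ is a positive integer and $x$ is a $(\rho,H)$-ridge point of $\Lambda_{0}^{T}$ of height $h\ge\chi_{1}$. Its path $\gamma$ on $[0,T]$ starts at $x$ in the most stretched direction. Writing $S=S_{\gamma}$, we have $S(0,T)=hT$.

\begin{lem}\label{lem:steady}
Given $\rho$, $H$ and $\eta>0$, there are $C$ and $T_{0}$ such that every optimal pair with $T\ge T_{0}$ has the following properties.
\begin{enumerate}
\item $|S(0,n)-hn|\le\eta n+C$ for $0\le n\le T$.
\item If $s<t$ are consecutive elements of the set consisting of $0$, $T$ and the meeting times of $\gamma$ with the skeleton of level $\kappa_{0}$, then $t\le2s+C$.
\item Some path $\gamma'$ on $[0,\infty)$ starts within $e^{-(h-\eta)T}$ of $x$ and satisfies $|S_{\gamma'}(0,n)-hn|\le\eta n+C$ for all $n\ge0$.
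\end{enumerate}
\end{lem}

\begin{proof}
We take $\eta$ rational and small. It suffices to prove the estimates with $O(\eta)$ in place of $\eta$, where the implied constants depend only on $M$ and $\chi_{1}-\kappa_{0}$. The letter $C$ denotes constants independent of $(x,T)$.

Use the finitely many levels $\kappa=\kappa_{0}+j\eta\le M+\eta$, $j\ge0$. Since each skeleton is finite and its rates strictly exceed its level, there is $0<\varepsilon<\eta^{2}$ such that, at all these levels and for all $i$,
\begin{equation}\label{eq:fast}
S_{\Gamma_{i}}(0,n)\ge(\kappa+2\varepsilon)n-C.
\end{equation}
We use \eqref{eq:skeleton} with this $\varepsilon$.

Partition $D_{0}$ into finitely many sets $Q$ of diameter at most $\rho/2$. Apply Lemma \ref{lem:compete} with $\varrho=\rho/2$ to each set and each level, and take the largest $t_{*}$ and $C$. For the set $Q$ that contains $x$, the competitors lie in $B(x,\rho)$. The ridge property of $x$ thus gives two inequalities:
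\begin{align}
S(0,T) & \ge S_{\Gamma_{i}}(0,T)-C &  & \text{if an initial segment of }\gamma\text{ meets }\Gamma_{i}\text{ at a time}\ge t_{*},\label{eq:stay}\\
S(0,t) & \ge S_{\Gamma_{i}}(0,t)-C &  & \text{if }\gamma\text{ meets }\Gamma_{i}\text{ at the time }t\ge t_{*}.\label{eq:rejoin}
\end{align}
Here an initial segment, which may be $\gamma$ itself, is regarded as a path in its own right, with its own cuts.

\emph{Step 1: upper bound.} Let $\kappa$ be the smallest of our levels with $\kappa\ge h$. For large $T$, \eqref{eq:fast} and \eqref{eq:stay} show that no initial segment of $\gamma$ meets this skeleton at a time $\ge t_{*}$. Apply \eqref{eq:skeleton} to the segment on $[0,n]$, starting from its last meeting time, or from $0$ if there is none. We obtain
\begin{equation}\label{eq:upper}
S(0,n)\le(h+2\eta)n+C\qquad(0\le n\le T).
\end{equation}

\emph{Step 2: lower bound at stops.} Now let $\kappa$ be the largest of our levels with $\kappa\le h-\eta$. Let $t$ be a cut with $t_{*}\le t<T$. Let $t'$ be the first meeting time after $t$, or $T$ if there is none. In both cases,
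\[
S(0,t')\ge(\kappa+2\varepsilon)t'-C,
\]
by \eqref{eq:rejoin} and \eqref{eq:fast} in the first case and by $h\ge\kappa+\eta$ in the second. On the other hand, $S(t,t')\le\kappa(t'-t)+\varepsilon t'+C$ by \eqref{eq:skeleton}. Subtracting gives $S(0,t)\ge\kappa t-C$. The cases $t<t_{*}$ and $t=T$ are trivial, so
\begin{equation}\label{eq:lower}
S(0,t)\ge(h-2\eta)t-C\qquad\text{at every stop }t.
\end{equation}

\emph{Step 3: stops are frequent.} Let $s<t$ be consecutive stops. By Lemma \ref{lem:gap}, the ergodic average of the $a_{n}$, and \eqref{eq:beta},
\[
S(s,t)\le\left(\bar{a}-\tfrac{\beta}{2}\right)(t-s)+\eta t+C\le\kappa_{0}(t-s)+\eta t+C.
\]
By \eqref{eq:upper} and \eqref{eq:lower}, $S(s,t)\ge h(t-s)-4\eta t-C$. Therefore
\[
(\chi_{1}-\kappa_{0})(t-s)\le5\eta t+C,
\]
and so $t-s\le O(\eta)s+C$. Since $|\varphi_{n}|\le M$, the bound \eqref{eq:lower} extends to all times, with $O(\eta)$ in place of $2\eta$. This proves (i).

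\emph{Step 4: meetings are frequent.} Let $\kappa\le h-\eta$ be one of our levels. Let $s<t$ be consecutive elements of the set consisting of $0$, $T$ and the meeting times at this level. Statement (i), now applied with $\eta^{2}$, and \eqref{eq:skeleton} give
\[
h(t-s)-2\eta^{2}t-C\le S(s,t)\le\kappa(t-s)+\eta^{2}t+C.
\]
Hence $t-s\le3\eta t+C$. For $\kappa=\kappa_{0}$, this proves (ii).

\emph{Step 5: continuation to infinite time.} Take $\kappa$ as in Step 2. By Step 4, for large $T$ the path $\gamma$ meets some $\Gamma_{i}$ at a time $t\ge(1-4\eta)T\ge t_{*}$. We have $\lambda_{i}>\kappa>h-2\eta$. By \eqref{eq:stay}, we also have $\lambda_{i}\le h+\eta$ for large $T$.

Switch from $\gamma$ to $\Gamma_{i}$ at time $t$, and call the result $\gamma'$. Statement (i), the relation $S_{\Gamma_{i}}(0,n)=\lambda_{i}n+o(n)$ and Proposition \ref{prop:switch} show that
\[
|S_{\gamma'}(0,n)-hn|\le O(\eta)n+C\qquad(n\ge0).
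\]
The initial point moves by at most $e^{-S(0,t)}\le e^{-(h-O(\eta))T}$. This proves (iii).
\end{proof}

\subsection{From the FSLE to the FTLE}

\begin{lem}\label{lem:taylor}
Let $(\delta,r)$ be admissible, with $r$ large enough. If $B(y,\delta)\subset D_{0}$ and $0\le t\le\log r/\chi$, then
\[
\bigl|R_{t}(y)-\|DF_{0}^{t}(y)\|\bigr|\le r/2.
\]
\end{lem}

\begin{proof}
Put $T=\log r/\chi$. By subadditivity and the ergodic average of the $a_{n}$, we have $a(s,t)\le\bar{a}(t-s)+o(T)$ uniformly for $0\le s\le t\le T$. The second variational equation gives
\[
D^{2}F_{0}^{t}=\int_{0}^{t}DF_{s}^{t}\,D^{2}v\,[DF_{0}^{s},DF_{0}^{s}]\,ds,
\]
with all factors evaluated along the trajectory. On $D_{0}$, therefore,
\[
\|D^{2}F_{0}^{t}\|\le e^{2\bar{a}T+o(T)}=r^{2\bar{a}/\chi+o(1)}\le r^{1+p}
\]
for large $r$, by \eqref{eq:unit}. Taylor's formula bounds the difference in the statement by $\delta r^{1+p}/2\le r/2$.
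\end{proof}

Let $x$ be a $(\rho,H)$-ridge point of the FSLE of height $\sigma\ge\chi$, with $r$ large. Its separation time satisfies $\log r/M\le\tau\le\log r/\chi$. We have $R_{\tau}(x)=r$, and $R_{\tau}\le e^{H}r$ on $B(x,\rho)$. By Lemma \ref{lem:taylor},
\[
\ell_{\tau}(x)=\log r+O(1),\qquad\ell_{\tau}\le\log r+H+1\quad\text{on }B(x,\rho/2).
\]
Thus $(x,\lfloor\tau\rfloor)$ is an optimal pair for $\rho/2$ and some $H'$ that depends only on $H$ and $M$. Its height is $\sigma+O(1/\tau)$. In the same way, an FTLE ridge point of height at least $\chi$ gives an optimal pair once we round $T$ down.

\subsection{Proof of Theorem \ref{thm:main}}

Apply Lemma \ref{lem:steady} to the optimal pair just obtained, with a sufficiently small $\eta'$ in place of $\eta$. Statement (i) of the theorem follows from Lemma \ref{lem:steady}(iii) and Proposition \ref{prop:arc}, since $hT=\log r+O(1)$ and $T\le\log r/\chi$. Statement (ii) follows from Lemma \ref{lem:steady}(i) and Proposition \ref{prop:arc}.\qed

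\subsection{Proof of Theorem \ref{thm:limit}}

It suffices to consider optimal pairs $(x_{k},T_{k})$ with $T_{k}\to\infty$, with paths $\gamma_{k}$ and heights $h_{k}$.

(i) Pass to a subsequence along which $h_{k}\to h$ and the initial directions converge. The limit path starts at $y$. By Lemma \ref{lem:steady}(i), it satisfies $|S(0,n)-hn|\le\eta n+C_{\eta}$ for all $n\ge0$ and all $\eta>0$. Proposition \ref{prop:arc} gives the stable arcs and shows that $\Lambda_{0}^{t}(y)\to h$. In particular, $h$ does not depend on the subsequence.

(ii) Use the skeleton of level $\kappa_{0}$. For each limiting height $h$, fix a sequence that realizes it. Pass to a subsequence such that all $x_{k}$ lie in one set $Q\subset D_{0}$ of diameter at most $\rho/2$, and such that, for every $i$ and $t$, the statement ``$\gamma_{k}$ meets $\Gamma_{i}$ at time $t$'' is eventually true or eventually false. By Lemma \ref{lem:steady}(ii), there is an index $i$ for which it is eventually true for infinitely many $t$. Assign such an index to $h$.

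Suppose that $h$ and $\tilde{h}$ receive the same index $i$, and mark the objects belonging to $\tilde{h}$ with tildes. Apply Lemma \ref{lem:compete} to $Q$ with $\varrho=\rho/2$, noting that $i\in\cI(Q)$. Fix $t\ge t_{*}$ such that $\tilde{\gamma}_{k}$ meets $\Gamma_{i}$ at $t$ for all large $k$. We obtain points $y_{k}$ within $\rho/2$ of $Q$ with
\[
\ell_{n}(y_{k})\ge S_{\tilde{\gamma}_{k}}(0,n)-C\qquad(t\le n\le\tilde{T}_{k}),
\]
where $C$ is independent of $k$.

Take $n=T_{l}$ with $l$ large, and then $k$ so large that $\tilde{T}_{k}\ge T_{l}$. Since $y_{k}\in B(x_{l},\rho)$, the ridge property of $x_{l}$ and Lemma \ref{lem:steady}(i) give
\[
h_{l}T_{l}+H\ge(\tilde{h}_{k}-\eta)T_{l}-C_{\eta}.
\]
Letting $k\to\infty$, then $l\to\infty$, and then $\eta\to0$, we find $h\ge\tilde{h}$. By symmetry, $h=\tilde{h}$. There are therefore at most $m\le N/q$ limiting heights.\qed

\subsection{Proof of Theorem \ref{thm:converse}}

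Use the skeleton of level $\kappa_{0}$, of size $m$. Choose $\rho$ so that the disks $V_{j}=B(y,3j\rho)$, $0\le j\le m+2$, lie in $U\cap D_{0}$. Define $\cI$ with $\varrho=\rho$. The sets $\cI(V_{j})$ increase, so $\cI(V_{j})=\cI(V_{j+1})$ for some $j\le m$. Put $V=B(y,(3j+1)\rho)$. We claim that
\begin{equation}\label{eq:plateau}
\max_{V_{j+1}}\ell_{T}\le\max_{V}\ell_{T}+C\qquad\text{for all }T\ge0.
\end{equation}

It suffices to treat large integers $T$. Let $\gamma$ be a path that realizes the left side, so that $S_{\gamma}(0,T)\ge\ell_{T}(y)\ge\chi T$. Take $t_{*}$ from Lemma \ref{lem:compete} for $V_{j}$. Fix $\varepsilon>0$ smaller than $\chi-\kappa_{0}$ and all the numbers $\lambda_{i}-\kappa_{0}$.

If $\gamma$ had no meeting at a time $\ge t_{*}$, then \eqref{eq:skeleton} would give $S_{\gamma}(0,T)\le(\kappa_{0}+\varepsilon)T+C$, which is false for large $T$. So let $t\ge t_{*}$ be the first such meeting, say with $\Gamma_{i}$. By \eqref{eq:skeleton},
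\[
S_{\gamma}(0,t)\le(\kappa_{0}+\varepsilon)t+C\le S_{\Gamma_{i}}(0,t)+C'.
\]
Since $i\in\cI(V_{j+1})=\cI(V_{j})$, Lemma \ref{lem:compete}(ii) provides a point of $V$ at which $\ell_{T}\ge S_{\gamma}(0,T)-C''$. This proves \eqref{eq:plateau}.

For every $x\in V$ we have $B(x,\rho)\subset V_{j+1}$. A maximizer of $\ell_{T}$ on $V$ is therefore a $(\rho,C)$-ridge point of the FTLE, of height at least $\chi$ for large $T$.

For the FSLE, let $x$ minimize the lower semicontinuous function $\tau(\cdot\,;\delta,r)$ on $V$. For large $r$, we have $\|DF_{0}^{t}(y)\|\ge2r$ at $t=\log r/\chi$. By Lemma \ref{lem:taylor},
\[
\tau(x;\delta,r)\le\tau(y;\delta,r)\le\log r/\chi,
\]
so $x$ has height at least $\chi$. Up to the time $\tau(x;\delta,r)$ we have $R_{t}\le r$ on $V$. By Lemma \ref{lem:taylor} and \eqref{eq:plateau}, this implies $R_{t}\le2e^{C}r$ on $V_{j+1}$. Hence $x$ is a $(\rho,C+1)$-ridge point.\qed

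\subsection{Other initial times}\label{app:origin}

For the realization fixed above, the theorems hold with any initial time $t_{0}$. Indeed, the map $F_{t_{0}}^{0}$ changes logarithmic stretching by a bounded amount and distorts disks by a bounded factor. It takes ridge points of $\Lambda_{t_{0}}^{T}$ of height at least $\chi$ to optimal pairs for large $T$, with other values of $\rho$ and $H$. Its inverse takes stable arcs to stable arcs with another $K$, and carries \eqref{eq:plateau} to a compact set and a neighborhood of it. Lemma \ref{lem:taylor} holds from any initial time with the same proof.

A time-periodic or renewing flow becomes stationary and ergodic if its time origin is shifted uniformly over one period. By Fubini's theorem, almost every realization satisfies the theorems for some shift, and hence for every shift.

\subsection{Proof of Theorem \ref{thm:renew}}

Let $E_{n}$ be the set of positions at time $n$ whose forward Lyapunov exponent exists and equals $\lambda$. Global maximizers of the FTLE are ridge points whose heights tend to $\lambda$. By Theorem \ref{thm:limit}(i), $E_{n}$ is therefore almost surely nonempty. It depends only on the velocity after time $n$, its law is translation-invariant, and $E_{n}=F_{0}^{n}(E_{0})$.

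Normalize the area of $\T$ to be $1$. A uniformly random translate of a nonempty set meets a fixed open set $U'$ with probability at least $\operatorname{area}(U')$. Let $U$ be an open disk, and apply this to $U'=F_{0}^{n}(U)$, which depends only on the velocity before time $n$. By independence and incompressibility,
\[
\Prob\bigl(E_{0}\cap U\ne\emptyset\ \big|\ v|_{[0,n)}\bigr)\ge\operatorname{area}(U)\qquad\text{for all }n.
\]
The event in question is analytic, hence measurable. By L\'evy's zero--one law, it has probability $1$. Thus $E_{0}$ is almost surely dense. In particular, Theorem \ref{thm:converse} applies to every nonempty open set.

Given $p>1$, choose any $\chi<\lambda$ close enough to $\lambda$ that \eqref{eq:standing} holds. Choose a finite subset of $E_{0}$ that meets every disk of radius $\rho$. At each of its points $y$, and at $t=\log r/\chi$,
\[
\|DF_{0}^{t}(y)\|=r^{\lambda/\chi+o(1)}\ge(e^{H}+1)r
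\]
for large $r$. Lemma \ref{lem:taylor} gives $\tau(y;\delta,e^{H}r)\le\log r/\chi$. By Definition \ref{def:ridge}, every $(\rho,H)$-ridge point $x$ then has height at least $\chi$.

Conversely, at its separation time $\tau$, Lemma \ref{lem:taylor} gives
\[
\log(r/2)\le\ell_{\tau}(x)\le a(0,\tau)=\lambda\tau+o(\tau),
\]
so its height is at most $\lambda+o(1)$. Letting $\chi\to\lambda$ along a sequence completes the proof for the FSLE. The same argument, without Lemma \ref{lem:taylor}, applies to the FTLE.\qed

\end{document}
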